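\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{openqs}[theorem]{Open Questions}

\newcommand{\K}{\mathbf{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\JEP}{\mathrm{JEP}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\subm}{\prec_{\K}}
\newcommand{\rest}{{\upharpoonright}}

\title[Hanf numbers for joint embedding and amalgamation]{The Hanf Number for Joint Embedding, and New Bounds for Amalgamation}
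\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boney and Souldatos placed the Hanf number for joint embedding in Abstract Elementary Classes with L\"owenheim--Skolem number $\chi$ between the first measurable cardinal $m(\chi)$ above $\chi$ and the first strongly compact cardinal above $\chi$. They asked whether either bound can be improved.

We prove in ZFC that this Hanf number equals $\max\{m(\chi),\ell(\chi)\}$, where $\ell(\chi)$ is a L\"owenheim number for embeddings between universal classes. The cardinal $\ell(\chi)$ always exists, is at least the Hanf number of $\cL_{\chi^+,\chi^+}$, and is smaller than every strong or strongly compact cardinal above $\chi$. It follows that
\begin{enumerate}
\item the Hanf number for joint embedding exists if and only if there is a measurable cardinal above $\chi$;
\item the strongly compact bound is attained only if it equals $m(\chi)$; and
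\item in $L[U]$ the measurable bound is not attained.
\end{enumerate}
For amalgamation, we raise the known lower bound from $\beth_{\chi^+}$ to the Hanf number of $\cL_{\chi^+,\chi^+}$, and we derive Grossberg's conjecture from a proper class of measurable cardinals. In $L[U]$ we compute both Hanf numbers, and they agree.
\end{abstract}

\maketitle

\section{Background}

Grossberg \cite[Conjecture 9.3]{Gr} conjectured that for each $\chi$ there is a cardinal $\mu$ with the following property: an Abstract Elementary Class (AEC) with L\"owenheim--Skolem number $\chi$ that has amalgamation in $\mu$ has amalgamation in all larger cardinals. Baldwin and Boney \cite{BB} and Boney and Souldatos \cite{BoS} studied a variant, both for amalgamation (AP) and for joint embedding (JEP). We use their variant and point out what our results say about the original.

Throughout, $\chi$ is an infinite cardinal and $\LS(\K)\geq|\tau(\K)|$. An AEC $\K$ has $\JEP(\lambda)$ if $\K_\lambda\neq\emptyset$ and any two models in $\K_\lambda$ have $\K$-embeddings into a common model. It has $\AP(\lambda)$ if $\K_\lambda\ne\emptyset$ and any $M_0\subm M_1,M_2$ in $\K_\lambda$ can be amalgamated.

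\begin{definition}\label{hanf}
Let $P$ be JEP or AP. A cardinal $\mu>\chi$ is a \emph{$P$-threshold} if every AEC $\K$ with $\LS(\K)=\chi$ that has $P(\lambda)$ for cofinally many cardinals $\lambda<\mu$ has $P(\lambda)$ for all $\lambda\geq\mu$. (For $\mu=\nu^+$ the hypothesis reads $P(\nu)$.) The \emph{Hanf number} $\mu_P(\chi)$ is the least $P$-threshold, or $\infty$ if there is none.

If the hypothesis is replaced by $P(\mu)$, we speak of a $P$-threshold \emph{in Grossberg's sense}.
\end{definition}

Let $m(\chi)$ be the least measurable cardinal above $\chi$, or $\infty$ if there is none. Baldwin and Boney showed that a strongly compact cardinal above $\chi$ is a threshold for both properties. Lieberman and Rosick\'y \cite{LR} extended this to accessible categories, using almost strongly compact cardinals. In the other direction, Kolesnikov and Lambie-Hanson \cite{KLH} proved $\mu_{\AP}(\chi)\geq\beth_{\chi^+}$. To our knowledge this has remained the best lower bound for amalgamation.

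For joint embedding, Boney and Souldatos adapted an example of Baldwin and Shelah \cite{BS22}. Their class has JEP at strong limit cardinals and from $m(\chi)$ on, and fails $\JEP(2^\kappa)$ whenever $\chi\leq\kappa<m(\chi)$. This gave them the lower bound $m(\chi)$. The two bounds coincide in Magidor's model \cite{Ma}, where the least measurable is strongly compact. They left open whether either bound can be improved in general.

Our answer involves three further cardinals, all of which exist in ZFC.

\begin{definition}\label{cardinals}\
\begin{enumerate}
\item $h(\chi)$ is the least $\kappa$ such that every $\cL_{\chi^+,\chi^+}$-theory in a vocabulary of size at most $\chi$ that has a model of size at least $\kappa$ has arbitrarily large models.
\item $\ell(\chi)$ is the least $\kappa>\chi$ such that, for all universal classes $\A,\B$ in vocabularies $\tau_\A\subseteq\tau_\B$ of size at most $\chi$, the following holds. If every member of $\A$ of size less than $\kappa$ embeds in the $\tau_\A$-reduct of a member of $\B$, then every member of $\A$ does.
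\item $\sigma(\chi)$ is the least $\kappa$ such that, for every formula $\varphi$ of set theory and every $p\subseteq\cP(\chi)$, the following holds. If $V_\alpha\models\varphi(p,\chi)$ for some limit ordinal $\alpha>\chi$, then there is such an $\alpha$ with $|V_\alpha|<\kappa$.
\end{enumerate}
\end{definition}

Thus $h(\chi)$ is the Hanf number of $\cL_{\chi^+,\chi^+}$ for theories, and $\sigma(\chi)$ is the L\"owenheim number of second-order logic with a parameter.

\begin{theorem}\label{main}
Let $\chi$ be an infinite cardinal.
\begin{enumerate}
\item $\mu_{\JEP}(\chi)=\max\{m(\chi),\ell(\chi)\}$. In particular, $\mu_{\JEP}(\chi)<\infty$ if and only if there is a measurable cardinal above $\chi$.
\item $h(\chi)\leq\mu_{\AP}(\chi)\leq\mu_{\JEP}(\chi)$.
\item $h(\chi)\leq\ell(\chi)\leq\sigma(\chi)$, and $\ell(\chi)$ is smaller than every strong cardinal and every strongly compact cardinal above $\chi$.
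\item If $V=L[U]$, where $U$ is a normal measure on a cardinal above $\chi$, then
\[\mu_{\AP}(\chi)=\mu_{\JEP}(\chi)=\sigma(\chi)>m(\chi).\]
\end{enumerate}
\end{theorem}

Both terms in (1) are needed: $\ell(\aleph_0)<m(\aleph_0)$ in Magidor's model, and the reverse inequality holds in $L[U]$. The lower bound in (2) is a fixed point of the beth function above $\beth_{(2^\chi)^+}$. All our lower bounds are witnessed by universal classes. For instance, there is a universal $\cL_{\omega_1,\omega}$-sentence whose models amalgamate exactly below the first $\omega$-Erd\H{o}s cardinal (Example \ref{erdos}).

The inequality $\mu_{\JEP}(\chi)\geq m(\chi)$ needs a comment. It is not evident that the thresholds form a final segment of the cardinals, so each $\mu<m(\chi)$ has to be excluded separately. Under GCH, the class of \cite{BoS} fails JEP at every successor cardinal between $\chi$ and $m(\chi)$, so it does not exclude double successors. We exclude every $\mu<m(\chi)$ by prescribing the JEP-spectrum with an arbitrary second-order sentence (Theorem \ref{spectrum}).

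It follows that the analogue of Grossberg's conjecture for JEP is equivalent to the existence of a proper class of measurable cardinals (Corollary \ref{grossberg}). This contrasts with categoricity, for which a threshold is obtained in ZFC in the preprint \cite{OA}. We also give negative answers to the two open questions displayed in \cite[Section 1]{BoS} (Proposition \ref{down}).

For amalgamation we do not obtain an exact value in ZFC, and the following remain open.

\begin{openqs}\
\begin{enumerate}
\item Is $\mu_{\AP}(\chi)<\infty$ provable in ZFC?
\item Can AP both hold and fail cofinally below $m(\chi)$? This is asked in \cite{BoS}; see also \cite{BS22}.
\end{enumerate}
\end{openqs}

Several ingredients come from earlier work. The proof that a full structure below $m(\chi)$ has no proper extension is the ultrafilter argument of \cite{BS22,BoS}, which goes back to Rabin and Keisler. Treating JEP and AP as questions about the substructures of a class of reducts is the ``powerful image'' viewpoint of \cite{LR}. Imposing requirements only on marked substructures, so that amalgamation becomes free, is close in spirit to a device of \cite{BS08}. The inequality $h(\aleph_0)>m(\aleph_0)$ in $L[U]$ is due to Kunen \cite{Ku}, and Theorem \ref{LU} uses his methods.

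Section \ref{examples} contains the constructions. We turn them into JEP-spectra in Section \ref{jep} and into AP-spectra in Section \ref{ap}. Section \ref{size} locates $\ell(\chi)$. For the basic theory of AECs see \cite{Ba}.

\section{The main examples}\label{examples}

Unless stated otherwise, vocabularies are finitary and have size at most $\chi$. We replace constants by constant unary functions, use no $0$-ary relations, and allow the empty structure. We often describe a structure as consisting of several \emph{parts}. The parts are then named by unary predicates that partition the universe. Outside its stated domain, a relation is false and a function returns its first argument.

A class $\A$ of structures, closed under isomorphism, is \emph{universal} if a structure belongs to $\A$ exactly when all its nonempty finitely generated substructures do. Such a class is closed under substructures and unions of chains. Its members of size at least $\chi$, if there are any, form an AEC under inclusion with L\"owenheim--Skolem number $\chi$. We call this AEC a universal class too.

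Membership in $\A$ depends only on the quantifier-free types of finite tuples, and there are at most $2^\chi$ such types. Hence $\A$ is coded by a subset of $\cP(\chi)$. For the same reason, $\A$ is closed under ultraproducts by $(2^\chi)^+$-complete ultrafilters.

\begin{definition}
A \emph{problem} is a pair $(\A,\B)$ of universal classes in vocabularies $\tau_\A\subseteq\tau_\B$. Its \emph{instances} are the members of $\A$. An instance is \emph{solvable} if it embeds in $B\rest\tau_\A$ for some $B\in\B$, called a \emph{solution}.
\end{definition}

A substructure of a solvable instance is solvable. A solvable instance $A$ has a solution of size at most $|A|+\chi$, namely the substructure generated by the image of $A$. In this terminology, $\ell(\chi)$ is the least $\kappa>\chi$ such that every problem with an unsolvable instance has one of size less than $\kappa$. It exists because, up to renaming symbols, there are at most $2^{2^\chi}$ problems.

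\begin{definition}
Let $\D$ be a universal class with a distinguished unary predicate $C$, and let $D\in\D$.
\begin{enumerate}
\item $D$ is \emph{$\lambda$-balanced} if $|D|=|C^D|=\lambda$.
\item $D$ is \emph{stretchable} if there are $D^+\supseteq D$ in $\D$ and distinct $c_n\in C^{D^+}$, $n<\omega$, that form an indiscernible sequence over $D$ for quantifier-free formulas.
\end{enumerate}
\end{definition}

\begin{lemma}\label{stretch}\
\begin{enumerate}
\item A stretchable $D$ has a $\lambda$-balanced extension in $\D$ for every $\lambda\geq|D|+\chi$.
\item If $|C^D|\geq m(\chi)$, then $D$ is stretchable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By first-order compactness there is a structure generated by $D$ and a sequence of length $\lambda$ whose increasing $n$-tuples all have the quantifier-free type of $(c_0,\dots,c_{n-1})$ over $D$. Each of its finitely generated substructures embeds in $D^+$. So it belongs to $\D$, and it is $\lambda$-balanced.

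(2) Let $U$ be an $m(\chi)$-complete non-principal ultrafilter on a set $I\subseteq C^D$, and let $U^n$ be its $n$th Fubini power. Put $D_0=D$ and $D_n=D^{I^n}/U^n\in\D$. Projection to the first $n$ coordinates induces an embedding $D_n\to D_{n+1}$. Let $D^+$ be the direct limit, and let $c_n$ be the class of the $n$th coordinate function. Projection to any $k$ coordinates, taken in increasing order, maps $U^n$ to $U^k$. So the $c_n$ are indiscernible over $D$. They are distinct because $U$ is non-principal.
\end{proof}

We now build three families of problems. The first comes from second-order logic. For a second-order sentence $\varphi$ without non-logical symbols, let $S_\varphi$ be the class of cardinals $\kappa\geq\chi$ that satisfy $\varphi$.

\begin{proposition}\label{second}
For each such $\varphi$ there is a problem whose unsolvable instances have exactly the sizes $2^\kappa$, for $\kappa\in S_\varphi$ with $\kappa<m(\chi)$.
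\end{proposition}

\begin{proof}
A pairing function on an infinite set is coded by two binary relations, so we may assume that all relation variables of $\varphi$ are binary. Consider structures with parts $X$ and $Y$, a predicate $Z\subseteq X$, constants $c_\alpha$ for $\alpha<\chi$, and a relation $\varepsilon\subseteq X\times X\times Y$. For $r\in Y$ put $\hat r=\{(x,y)\mid\varepsilon(x,y,r)\}$. Take the first-order theory that says:
\begin{itemize}
\item the $c_\alpha$ are distinct elements of $Z$;
\item the map $r\mapsto\hat r$ is injective; and
\item $\varphi$ holds in $X$ when relation variables range over the sets $\hat r$.
\end{itemize}
Add Skolem functions, so that the theory becomes universal and every nonempty substructure of a model is elementary. Let $\A$ consist of the empty structure and those models in which $Z=\{c_\alpha\mid\alpha<\chi\}$. This is a universal class.

Call a nonempty $A\in\A$ \emph{full} if every subset of $X^A\times X^A$ has the form $\hat r$. A full $A$ with $|X^A|=\kappa$ exists if and only if $\kappa\in S_\varphi$, and it has size $2^\kappa$.

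Let $\B$ consist of the expansions of members of $\A$ by a relation $R\subseteq X\times X$ and functions $g_0,g_1:Y\to X$ such that
\[(g_0(r),g_1(r))\in\hat r\mathbin{\triangle}R\qquad\text{for all }r\in Y.\]
This class is also universal. A member of $\A$ has an expansion in $\B$ exactly when it is not full. So an instance is solvable if and only if it has an extension in $\A$, possibly itself, that is not full.

Suppose $A$ is full and $|X^A|\geq m(\chi)$. Lemma \ref{stretch}, with $C=X$, gives a $\lambda$-balanced extension for some $\lambda$. In it $|Y|\leq\lambda<2^{|X|}$, so it is not full. Thus $A$ is solvable.

Suppose now that $A$ is full and $|X^A|<m(\chi)$. We show that $A$ has no proper extension $A'\in\A$, so that $A$ is unsolvable. For $u\subseteq X^A$, let $r_u\in Y^A$ name $\{(x,x)\mid x\in u\}$. If there is $d\in X^{A'}\setminus X^A$, put
\[U=\{u\subseteq X^A\mid A'\models\varepsilon(d,d,r_u)\}.\]
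Since $A\prec A'$, this is a non-principal ultrafilter. Let $u_\alpha\in U$ for $\alpha<\chi$, let $u=\bigcap_\alpha u_\alpha$, and let $r\in Y^A$ name $\{(c_\alpha,x)\mid\alpha<\chi,\ x\in u_\alpha\}$. The following hold in $A$, hence in $A'$, for all $x\in X$ and each $\alpha$:
\[
\varepsilon(x,x,r_{u_\alpha})\leftrightarrow\varepsilon(c_\alpha,x,r),
\qquad
\varepsilon(x,x,r_u)\leftrightarrow\forall z\in Z\ \varepsilon(z,x,r).
\]
As $Z^{A'}=\{c_\alpha\mid\alpha<\chi\}$, we get $u\in U$. So $U$ is $\chi^+$-complete. Its completeness is then a measurable cardinal in the interval $(\chi,|X^A|]$, a contradiction. Hence $X^{A'}=X^A$. Fullness of $A$ and injectivity of $r\mapsto\hat r$ in $A'$ now give $Y^{A'}=Y^A$.
\end{proof}

The second family comes from $\cL_{\chi^+,\chi^+}$. These problems have a special form that we will need for amalgamation.

\begin{definition}
A problem $(\A,\B)$ is \emph{unary} if all symbols of $\tau_\A$ are unary, $\tau_\B=\tau_\A\cup\{G\}$ for a unary predicate $G$, and membership in each of $\A$ and $\B$ is determined by the substructures generated by single elements.
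\end{definition}

An instance $A$ of a unary problem is solvable if and only if $(A,G)\in\B$ for some $G\subseteq A$. We call such a $G$ a \emph{coloring} of $A$.

\begin{proposition}\label{infinitary}
Let $T$ be an $\cL_{\chi^+,\chi^+}$-theory in a vocabulary of size at most $\chi$. There is a unary problem such that:
\begin{enumerate}
\item if $T$ has a model of size at least $\lambda$, then all instances of size at most $\lambda$ are solvable;
\item if $\kappa\geq 2$ and $T$ has no model of size at least $\kappa$, then some instance of size $\kappa^\chi$ is unsolvable.
\end{enumerate}
\end{proposition}

\begin{proof}
We first Skolemize $T$ (see \cite{Di}). Push negations to the atoms, replace existential blocks by Skolem terms, rename the bound variables apart, and move all universal quantifiers to the front. Moving them across infinite disjunctions uses the axiom of choice. We obtain a vocabulary $\tau^*$ with at most $2^\chi$ symbols, each of arity at most $\chi$, and a $\tau^*$-theory $T^*$ whose models have exactly the models of $T$ as reducts. Each axiom of $T^*$ has the form $\forall\bar v\,\theta$, where $\theta$ is a Boolean combination of at most $\chi$ atomic formulas.

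A $\tau^*$-term is a well-founded tree with at most $\chi$ nodes. So the set $\Delta$ of atomic $\tau^*$-formulas in the variables $v_\alpha$, $\alpha<\chi$, has size at most $2^\chi$. Fix an injection of $\Delta$ into $\cP(\chi)$. It allows us to label an element by a member of $\Delta$ using $\chi$ unary predicates. The vocabulary $\tau^*$ is auxiliary and is not part of the problem.

An instance has three parts $Z,R,S$ and unary functions $\pi_\alpha$, $\alpha<\chi$, which map $S$ into $R$ and $R$ into $Z$. Each $r\in R$ has a label $\delta_r\in\Delta$. Treating the elements of $Z$ as constants, we let $r$ name the atomic sentence
\[\theta_r=\delta_r\bigl(\langle\pi_\alpha(r)\mid\alpha<\chi\rangle\bigr).\]
Each $s\in S$ serves as a test for the $\chi$ sentences $\theta_{\pi_\alpha(s)}$.

Let $(A,G)\in\B$ if $A$ is an instance, $G\subseteq R$, and the following holds for each $s\in S$. There are a model $N\models T^*$ and an injective interpretation in $N$ of the constants $\{\pi_\beta\pi_\alpha(s)\mid\alpha,\beta<\chi\}$ such that, for all $\alpha<\chi$,
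\[N\models\theta_{\pi_\alpha(s)}\iff\pi_\alpha(s)\in G.\]
This condition depends only on the substructure generated by $s$, so the problem is unary.

(1) Inject $Z$ into a model $N\models T^*$ and let $G=\{r\mid N\models\theta_r\}$.

(2) Take $Z=\kappa$, $R=\Delta\times{}^\chi Z$ and $S={}^\chi R$, with the evident labels and projections. This instance has size $\kappa^\chi$. Suppose $G$ is a coloring of it.

Every atomic sentence with constants from $Z$ is $\theta_r$ for some $r$. Declare it true if $r\in G$. This does not depend on $r$, as a test containing two names of the same sentence shows. Since every $\chi$-sequence from $R$ is a test, we have:
\begin{itemize}
\item[$(*)$] any set of at most $\chi$ atomic sentences takes its declared truth values in some model of $T^*$ in which its constants are interpreted injectively.
\end{itemize}
For closed terms put $t\sim t'$ if $t=t'$ is declared true. Each instance of an equality axiom involves at most $\chi$ atomic sentences. So by $(*)$, $\sim$ is a congruence that respects the declared values, and it separates the elements of $Z$. The closed terms modulo $\sim$ therefore form a $\tau^*$-structure $H$ of size at least $\kappa$, in which atomic sentences have their declared values.

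If $\forall\bar v\,\theta$ is an axiom of $T^*$ and $\bar t$ is a tuple of closed terms, then $\theta(\bar t)$ is a Boolean combination of at most $\chi$ atomic sentences. By $(*)$ these have the same values in $H$ as in some model of $T^*$, so $H\models\theta(\bar t)$. Hence $H\models T^*$, contrary to the assumption on $\kappa$.
\end{proof}

The third family comes from an arbitrary AEC, by way of Shelah's presentation theorem.

\begin{fact}[{\cite[Theorem 4.15]{Ba}, \cite[Section 3.1]{BB}}]\label{presentation}
Let $\K$ be an AEC in a vocabulary $\tau$ with $\LS(\K)=\chi$. There is a universal class $\U$ in a vocabulary of size $\chi$ extending $\tau$ such that:
\begin{enumerate}
\item $\K$ is the class of $\tau$-reducts of nonempty members of $\U$;
\item if $M'\subseteq N'$ are nonempty members of $\U$, then $M'\rest\tau\subm N'\rest\tau$;
\item if $M\subm N$ and $M'\in\U$ expands $M$, then $N$ has an expansion $N'\in\U$ with $M'\subseteq N'$.
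\end{enumerate}
\end{fact}

The class given by the usual proof is indeed universal. One adds $n$-ary functions $F^n_\alpha$ for $n\geq1$ and $\alpha<\chi$. One requires that each set $M_{\bar a}=\{F^n_\alpha(\bar a)\mid\alpha<\chi\}$ contain $\bar a$ and form a $\tau$-substructure in $\K$, and that $M_{\bar b}\subm M_{\bar a}$ whenever the entries of $\bar b$ are among those of $\bar a$.

\begin{proposition}\label{span}
Let $\K$ be an AEC with $\LS(\K)=\chi$, and let $P$ be JEP or AP. There is a problem $(\D,\E)$, with a distinguished predicate $C$ in $\tau_\D$, such that for all $\lambda\geq\chi$ with $\K_\lambda\neq\emptyset$, $\K$ has $P(\lambda)$ if and only if every $\lambda$-balanced instance is solvable.
\end{proposition}

\begin{proof}
An instance has parts $C,D_1,D_2$ and injections $e_i:C\to D_i$, and each $D_i$ carries a member of $\U$. For JEP the part $C$ is a pure set. For AP it also carries a member of $\U$, and the $e_i$ are embeddings.

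A member of $\E$ is an instance with one more part $Q$. This part carries two members $Q_1,Q_2$ of $\U$ that have the same $\tau$-reduct, and there are embeddings $f_i:D_i\to Q_i$. For AP we also require $f_1e_1=f_2e_2$.

In a $\lambda$-balanced instance all three parts have size $\lambda$. By Fact \ref{presentation}, the $\tau$-reducts of these instances are, up to isomorphism, exactly the pairs (for JEP) or the triples $M_0\subm M_1,M_2$ (for AP) in $\K_\lambda$. A solution yields a joint embedding or an amalgam by clause (2). Conversely, given a joint embedding or an amalgam $N$, apply clause (3) separately to the images of $D_1$ and $D_2$ in $N$. This gives the expansions $Q_1$ and $Q_2$.
\end{proof}

\section{The Joint Embedding Property}\label{jep}

The lower bounds come from the next lemma, which turns the sizes of unsolvable instances into the failures of JEP.

\begin{lemma}\label{toJEP}
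For every problem $(\A,\B)$ there is a universal class $\K$ with $\LS(\K)=\chi$ such that, for all $\lambda\geq\chi$, $\K$ has $\JEP(\lambda)$ if and only if every instance of size exactly $\lambda$ is solvable.
\end{lemma}

\begin{proof}
A model consists of
\begin{itemize}
\item a set $I$ of indices;
\item for each $i\in I$, a possibly empty structure $A_i\in\A$; and
\item for each ordered pair $i\neq j$ in $I$, a structure $B_{ij}\in\B$ and an embedding $f_{ij}:A_i\to B_{ij}\rest\tau_\A$.
\end{itemize}
Formally, the parts are $I$, the disjoint union of the $A_i$, and the disjoint union of the $B_{ij}$. Unary functions send each element of $A_i$ to $i$, and each element of $B_{ij}$ to $i$ and to $j$. The symbols of $\tau_\A$, and of a disjoint copy of $\tau_\B$, are interpreted within these fibers. A binary function sends $(x,j)$ to $f_{ij}(x)$ for $x\in A_i$ and $j\neq i$.

This class is universal. For each $\lambda\geq\chi$ it contains the model $N_\lambda$ with $\lambda$ indices and all fibers empty. In any model with at least two indices, every $A_i$ is solvable.

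Suppose all instances of size $\lambda$ are solvable, and let $M,N\in\K_\lambda$ be disjoint. If $M$ has only one index, its single fiber $A_i$ has size $\lambda$. So in every case all fibers $A_i$ of $M$ are solvable, and the same holds for $N$. Take the union of $M$ and $N$. For each ordered pair $(i,j)$ with one index from each model, add a solution $B_{ij}$ of $A_i$. The result is a common extension.

Conversely, let $A$ be an unsolvable instance of size $\lambda$, and let $M$ have one index with fiber $A$. A common extension of $M$ and $N_\lambda$ would have at least two indices and a fiber containing $A$. Then $A$ would be solvable.
\end{proof}

\begin{theorem}\label{spectrum}
For every second-order sentence $\varphi$ without non-logical symbols there is a universal class $\K^\varphi$, with $\LS(\K^\varphi)=\chi$ and given by a sentence of $\cL_{\chi^+,\omega}$, such that for all $\lambda\geq\chi$,
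\[\K^\varphi\text{ fails }\JEP(\lambda)\iff\lambda=2^\kappa\text{ for some }\kappa\in S_\varphi\text{ with }\kappa<m(\chi).\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{toJEP} to the problem of Proposition \ref{second}. Both classes in that problem are defined by $\chi$ universal first-order sentences and the omission of one quantifier-free type. Relativizing these to the fibers gives a sentence of $\cL_{\chi^+,\omega}$.
\end{proof}

\begin{corollary}\label{lower}
No $\mu<\max\{m(\chi),\ell(\chi)\}$ is a JEP-threshold. No $\mu$ with $\chi<\mu<m(\chi)$ is a JEP-threshold in Grossberg's sense.
\end{corollary}

\begin{proof}
Suppose $\chi<\mu<\ell(\chi)$. Some problem has an unsolvable instance, but none of size less than $\mu$. The class from Lemma \ref{toJEP} has JEP throughout $[\chi,\mu)$ and fails it at some $\lambda\geq\mu$.

Suppose $\chi<\mu<m(\chi)$. Let $\varphi_0$ say that the size of the universe is a strong limit cardinal. Let $\varphi_1$ say that it is $2^\nu$ for a strong limit $\nu$. Then $\K^{\varphi_0}$ fails JEP only at cardinals $2^\nu$, and $\K^{\varphi_1}$ only at cardinals $2^{2^{\nu}}$, with $\nu$ a strong limit. No cardinal has both forms, so at each $\lambda\geq\chi$ one of the two classes has JEP. Hence one of them has JEP cofinally below $\mu$, and one of them has $\JEP(\mu)$. But both fail JEP above $\mu$, as we see by taking $\nu=\beth_\omega(\mu)<m(\chi)$.
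\end{proof}

We prove the upper bound for JEP and AP together. The problem of Proposition \ref{span} cannot be used directly, because small maximal models may give unsolvable instances even when $P$ holds in all large cardinals. We avoid them by making a witness of stretchability part of each instance.

\begin{theorem}\label{upper}
Suppose $m(\chi)<\infty$ and put $\mu=\max\{m(\chi),\ell(\chi)\}$. Let $\K$ be an AEC with $\LS(\K)=\chi$, and let $P$ be JEP or AP. If $\K$ has $P(\lambda)$ for cofinally many $\lambda<\mu$, or for a single $\lambda\geq\mu$, then $\K$ has $P(\lambda)$ for all $\lambda\geq m(\chi)$.
\end{theorem}

\begin{proof}
Under either hypothesis, for every $\nu<\mu$ there is $\lambda\geq\nu$ with $P(\lambda)$. In particular $\K$ has a model of size at least $\beth_{(2^\chi)^+}$, which is less than $m(\chi)$. So $\K$ has models of every size at least $\chi$.

Let $(\D,\E)$ be given by Proposition \ref{span}. We define a second problem $(\A,\B)$. A nonempty instance is a structure $D^+\in\D$ together with
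\begin{itemize}
\item a predicate $R$ naming a $\tau_\D$-substructure; and
\item constants $c_n$, $n<\omega$, naming distinct elements of $C$ that are indiscernible over $R$ for quantifier-free $\tau_\D$-formulas.
\end{itemize}
A member of $\B$ is an instance together with a further part, which carries some $E\in\E$, and an embedding of $R$ into $E\rest\tau_\D$. Both classes are universal. An instance of $(\A,\B)$ is solvable exactly when its $R$-part is solvable in $(\D,\E)$. The $R$-parts are exactly the stretchable members of $\D$.

Consider an instance of size less than $\ell(\chi)$. Choose $\lambda\geq|R|+\chi$ with $P(\lambda)$. By Lemma \ref{stretch}(1), $R$ has a $\lambda$-balanced extension in $\D$. That extension is solvable by Proposition \ref{span}, so $R$ is solvable.

By the definition of $\ell(\chi)$, all instances of $(\A,\B)$ are therefore solvable. That is, every stretchable member of $\D$ is solvable. For $\lambda\geq m(\chi)$, every $\lambda$-balanced member of $\D$ is stretchable by Lemma \ref{stretch}(2). So $\K$ has $P(\lambda)$.
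\end{proof}

Corollary \ref{lower} and Theorem \ref{upper} give the first part of Theorem \ref{main}, and the upper bound in the second.

\begin{theorem}\label{exact}
$\mu_{\JEP}(\chi)=\max\{m(\chi),\ell(\chi)\}$, and $\mu_{\AP}(\chi)\leq\mu_{\JEP}(\chi)$.
\end{theorem}

The same two results apply to Grossberg's formulation.

\begin{corollary}\label{grossberg}
A JEP-threshold in Grossberg's sense exists for every $\chi$ if and only if there is a proper class of measurable cardinals. In that case Grossberg's conjecture for amalgamation holds.
\end{corollary}

Boney and Souldatos asked whether an AEC can fail JEP eventually below $\kappa$, for $\kappa$ the first measurable or the first supercompact, and yet have JEP in all cardinals above $\kappa$, or in one of them. When $\LS(\K)<\kappa$, the answer is no in each case.

\begin{proposition}\label{down}
Let $\kappa>\chi=\LS(\K)$ be measurable, and let $P$ be JEP or AP. If $\K$ has $P(\lambda)$ for some $\lambda\geq\kappa$, then it has $P(\nu)$ for all $\nu\in[m(\chi),\lambda]$ and for cofinally many $\nu<\kappa$.
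\end{proposition}

\begin{proof}
We use the problem of Proposition \ref{span}. If $m(\chi)\leq\nu\leq\lambda$, every $\nu$-balanced instance has a $\lambda$-balanced extension by Lemma \ref{stretch}, and so is solvable. This proves the first claim, and in particular $P(\kappa)$.

Let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$. The code of the problem lies in $V_\kappa$ and is fixed by $j$. Since ${}^\kappa M\subseteq M$, every instance and solution of size $\kappa$ has a copy in $M$. So $M$ satisfies that all $\kappa$-balanced instances are solvable. By elementarity, for cofinally many cardinals $\nu<\kappa$ all $\nu$-balanced instances are solvable.
\end{proof}

\section{Amalgamation}\label{ap}

The construction in Lemma \ref{toJEP} does not control amalgamation, since a solution of an instance need not extend to a solution of a larger instance. For unary problems we can arrange that no solution ever has to be extended. A coloring will be required only on the common domain of two markers, and an amalgam will add no points to a domain beyond those already there on one of the two sides.

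\begin{lemma}\label{toAP}
For every unary problem $(\A,\B)$ there is a universal class $\K$ with $\LS(\K)=\chi$, with no maximal models and with JEP in all $\lambda\geq\chi$, such that the following are equivalent for $\lambda\geq\chi$:
\begin{enumerate}
\item $\K$ has disjoint amalgamation in $\lambda$;
\item $\K$ has $\AP(\lambda)$;
\item every instance of size at most $\lambda$ is solvable.
\end{enumerate}
\end{lemma}

\begin{proof}
A model has a part $X$, which carries a member of $\A$, and two parts $F_0,F_1$ of \emph{markers}. A binary relation assigns to each marker $e$ a substructure $D_e\subseteq X$, its \emph{domain}. A ternary relation assigns to each pair $(e,e')\in F_0\times F_1$ a set $G_{ee'}\subseteq D_e\cap D_{e'}$, and we require
\[(D_e\cap D_{e'},G_{ee'})\in\B.\tag{$\dagger$}\]
This class is universal. We can always add markers with empty domain, so it has no maximal models and has models of every size at least $\chi$. The disjoint union of two models is a model, so JEP holds.

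The implication $(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$. Let $A$ be an instance of size at most $\lambda$. Let $M_0$ have $X=A$ and $F_1=\emptyset$, and let $F_0$ consist of $\lambda$ markers with empty domain. Obtain $M_1$ by adding to $M_0$ a marker $e\in F_0$ with domain $A$. Obtain $M_2$ by adding to $M_0$ a marker $e'\in F_1$ with domain $A$. In an amalgam, $D_e\cap D_{e'}$ contains the common image of $A$. By $(\dagger)$, $A$ is solvable.

$(3)\Rightarrow(1)$. Let $M_0\subseteq M_1,M_2$ be in $\K_\lambda$, with $M_1\cap M_2=M_0$. Write $X_i$ for $X^{M_i}$. All function symbols are unary, so the union $N=M_1\cup M_2$ is a structure. Every substructure of $X^N$ generated by one element lies in $X_1$ or in $X_2$, so $X^N\in\A$.

If $e\in M_0$, then $D^N_e=D^{M_1}_e\cup D^{M_2}_e$, and $D_e^N\cap X_i=D_e^{M_i}$ for $i=1,2$. If $e\in M_i\setminus M_0$, then $D^N_e=D^{M_i}_e$. We check $(\dagger)$ for a pair $(e,e')$ in three cases.
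\begin{itemize}
\item Both markers lie in $M_0$. The structure in $(\dagger)$ is then the union of the corresponding structures of $M_1$ and $M_2$, which agree on $X_0$. It is in $\B$ because the problem is unary.
\item Both lie in the same $M_i$, but not both in $M_0$. The structure in $(\dagger)$ is then the same as in $M_i$.
\item One lies in $M_1\setminus M_0$ and the other in $M_2\setminus M_0$. Then $D_e\cap D_{e'}$ is a substructure of $X_0$, so it is an instance of size at most $\lambda$. By (3) it has a coloring, and we redefine $G_{ee'}$ to be that coloring.
\end{itemize}
The last case changes no relation on a tuple from $M_1$ or from $M_2$. So $N$ becomes a disjoint amalgam in $\K$.
\end{proof}

Combining this with Proposition \ref{infinitary}, we get the following.

\begin{theorem}\label{APspectrum}
Let $T$ be an $\cL_{\chi^+,\chi^+}$-theory in a vocabulary of size at most $\chi$. There is a universal class $\K^T$ with $\LS(\K^T)=\chi$, joint embedding and no maximal models, such that:
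\begin{enumerate}
\item if $T$ has a model of size at least $\lambda\geq\chi$, then $\K^T$ has $\AP(\lambda)$;
\item if $\kappa\geq2$ and $T$ has no model of size at least $\kappa$, then $\K^T$ fails $\AP(\lambda)$ for all $\lambda\geq\kappa^\chi$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{APlower}
$h(\chi)\leq\mu_{\AP}(\chi)$ and $h(\chi)\leq\ell(\chi)$. No $\mu$ with $\chi<\mu<h(\chi)$ is an AP-threshold in Grossberg's sense.
\end{corollary}

\begin{proof}
Let $\chi<\mu<h(\chi)$. Some $T$ has a model of size at least $\mu$ but does not have arbitrarily large models. Then $\K^T$ has AP throughout $[\chi,\mu]$ and eventually fails AP. Also, the problem of Proposition \ref{infinitary} has an unsolvable instance but none of size at most $\mu$, so $\mu<\ell(\chi)$.
\end{proof}

To compare this with the earlier bound $\beth_{\chi^+}$, we recall a classical argument (see \cite{Di}). Suppose $T$ has a model of uncountable size $\kappa$ and its models are bounded in size. Well-ordering is expressible in $\cL_{\omega_1,\omega_1}$. So another theory describes an extensional relation with a rank function into a well-ordering of a model of $T$. Its models are bounded in size, and one has size at least $\beth_\kappa$. Thus $\kappa<h(\chi)$ implies $\beth_\kappa<h(\chi)$. The theory of $\chi$ unary predicates that separate points shows $2^\chi<h(\chi)$. Hence, in ZFC,
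\[\mu_{\AP}(\chi)\geq h(\chi)=\beth_{h(\chi)}>\beth_{(2^\chi)^+}.\]

The classes $\K^T$ need not be given by a sentence of $\cL_{\chi^+,\omega}$. Here is a special case that is.

\begin{example}\label{erdos}
There is a universal $\cL_{\omega_1,\omega}$-sentence whose infinite models, ordered by inclusion, have $\AP(\lambda)$ if and only if $\lambda\not\to(\omega)^{<\omega}_2$.

We apply Lemma \ref{toAP}, with $\chi=\aleph_0$, to the following unary problem. An instance has parts $Z,R,S$. Each $r\in R$ has a label $n\geq1$ and names an $n$-element subset of $Z$ by means of $n$ unary functions. Each $s\in S$ names distinct points $z_n\in Z$, $n<\omega$. For each nonempty finite $u\subseteq\omega$, it also names an element $\rho_u(s)\in R$ that names $\{z_n\mid n\in u\}$. A set $G\subseteq R$ is a coloring if for each $s$ there are $u,u'$ of equal size with $\rho_u(s)\in G$ and $\rho_{u'}(s)\notin G$. All these conditions are universal sentences of $\cL_{\omega_1,\omega}$, and hence so are the axioms of the resulting class.

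If $\lambda\not\to(\omega)^{<\omega}_2$ and $|Z|\leq\lambda$, then a partition of $[Z]^{<\omega}$ with no infinite homogeneous set induces a coloring. Now let $\kappa$ be least with $\kappa\to(\omega)_2^{<\omega}$. This cardinal is inaccessible \cite[Section 7]{Ka}. Take $Z=\kappa$, one name for each nonempty finite subset, and one $s$ for each injective $\omega$-sequence. This instance has size $\kappa$ and has no coloring.
\end{example}

\section{The size of the bounds}\label{size}

It remains to prove parts (3) and (4) of Theorem \ref{main}. The inequality $h(\chi)\leq\ell(\chi)$ is in Corollary \ref{APlower}.

\begin{proposition}\label{bounds}
$\ell(\chi)\leq\sigma(\chi)$. If $\kappa>\chi$ is strong or strongly compact, then $\ell(\chi)<\kappa$.
\end{proposition}

\begin{proof}
Let $p\subseteq\cP(\chi)$ code a problem with an unsolvable instance. A solvable instance $A$ has a solution of size at most $|A|+\chi$. So for limit $\alpha>\chi$, $V_\alpha$ decides correctly which of its instances are solvable. Apply the definition of $\sigma(\chi)$ to the statement that the problem coded by $p$ has an unsolvable instance. This gives such an instance of size less than $\sigma(\chi)$. Hence $\ell(\chi)\leq\sigma(\chi)$.

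Let $\kappa>\chi$ be strong, and suppose $V_\alpha\models\varphi(p,\chi)$ with $\alpha>\chi$ a limit ordinal. Take $j:V\to M$ with critical point $\kappa$, $j(\kappa)>\alpha$ and $V_\alpha\subseteq M$. Since $j$ fixes $p$ and $\chi$, elementarity gives such an $\alpha$ below $\kappa$. There are only $2^{2^\chi}$ pairs $(\varphi,p)$ and $\kappa$ is inaccessible, so $\sigma(\chi)<\kappa$.

Let $\kappa>\chi$ be strongly compact. We use the ultraproduct argument of \cite{BB}. Suppose all instances of size less than $\kappa$ of some problem are solvable, and let $A$ be an instance of size at least $\kappa$. For nonempty $s\in[A]^{<\kappa}$, let $B_s$ be a solution of the substructure generated by $s$. If $U$ is a fine $\kappa$-complete ultrafilter on $[A]^{<\kappa}$, then $A$ embeds in the reduct of $\prod_sB_s/U\in\B$. So each problem with an unsolvable instance has one of size less than $\kappa$. There are only $2^{2^\chi}$ problems, so $\ell(\chi)<\kappa$.
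\end{proof}

A strong cardinal is a limit of measurable cardinals, so Theorem \ref{exact} gives the following.

\begin{corollary}
Both Hanf numbers are smaller than every strong cardinal above $\chi$. If $\kappa>\chi$ is strongly compact, then $\mu_{\JEP}(\chi)\leq\kappa$, with equality if and only if $\kappa=m(\chi)$.
\end{corollary}

For part (4) we use the following results of Kunen \cite{Ku}; see also \cite[Chapter 19]{Je} and \cite[Sections 19--20]{Ka}. Here $\mathrm{ZFC}^-$ is set theory without the power set axiom.

\begin{fact}\label{kunen}
Assume $V=L[U]$, where $U$ is a normal measure on $\kappa$. Then $\kappa$ is the only measurable cardinal. Let $i_\xi:V\to M_\xi$ be the $\xi$th iterated ultrapower by $U$, and put $\kappa_\xi=i_\xi(\kappa)$.
\begin{enumerate}
\item The models $M_\xi$ decrease with $\xi$, and $\kappa_\omega=\sup_n\kappa_n$.
\item If $W\in L[W]$ and $L[W]$ satisfies that $W$ is a normal measure, then $L[W]=M_\xi$ for some $\xi$.
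\item Let $N=L_\gamma[W]$ satisfy $\mathrm{ZFC}^-$ and ``$W$ is a normal measure on $\kappa'$'', where $W\in N$ is countably complete in $V$. Let $\theta$ be a sufficiently large regular cardinal, with club filter $F$. Then $M_\theta=L[F]$. The $\theta$th iterate of $N$ has the form $L_{\gamma'}[F]$, and it contains every bounded subset of $\kappa'$ that lies in $N$.
\end{enumerate}
\end{fact}

\begin{theorem}\label{LU}
Assume $V=L[U]$, where $U$ is a normal measure on $\kappa>\chi$. Then
\[m(\chi)<h(\chi)=\ell(\chi)=\sigma(\chi)=\mu_{\AP}(\chi)=\mu_{\JEP}(\chi).\]
\end{theorem}

\begin{proof}
We have $m(\chi)=\kappa$. The sentence ``there is a measurable cardinal'' shows that $\sigma(\chi)>\kappa$. By Theorem \ref{exact}, Corollary \ref{APlower} and Proposition \ref{bounds}, it suffices to prove $\sigma(\chi)\leq h(\chi)$.

Fix $\varphi$ and $p\subseteq\cP(\chi)$, and let $\alpha>\chi$ be the least limit ordinal with $V_\alpha\models\varphi(p,\chi)$. We show $|V_\alpha|<h(\chi)$. Consider the transitive sets $N$, with distinguished elements $\chi,p,\kappa',W$, such that:
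\begin{enumerate}
\item[(a)] every countable subset of $N$ belongs to $N$;
\item[(b)] $N$ satisfies $\mathrm{ZFC}^-$, ``$W$ is a normal measure on $\kappa'>\chi$'', and $V=L[W]$;
\item[(c)] $N$ satisfies ``there is a least limit $\beta>\chi$ such that $V_\beta$ exists and satisfies $\varphi(p,\chi)$, and every set injects into $V_\beta\cup W$''.
\end{enumerate}
Up to isomorphism, these are the models of an $\cL_{\chi^+,\chi^+}$-theory $T$ in a vocabulary of size $\chi$. Indeed, well-foundedness and (a) are expressible in $\cL_{\omega_1,\omega_1}$. We name each ordinal up to $\chi$ by a constant. One sentence says that the members of $p$ are subsets of $\chi$, and for each $a\subseteq\chi$ one more sentence says whether $p$ has a member whose elements are those of $a$.

Let $\nu=|V_\alpha|+2^\kappa$. Since $U$ has hereditary size at most $\nu$, condensation gives $H(\nu^+)=L_{\nu^+}[U]$. With $\kappa'=\kappa$ and $W=U$, this is a model of $T$ of size greater than $|V_\alpha|$. So it is enough to show that the models of $T$ are bounded in size.

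We first claim that $\kappa'\leq\kappa_\omega$ in every model $N$ of $T$. Otherwise, by (a), $\{\kappa_n\mid n<\omega\}$ is a bounded subset of $\kappa'$ that lies in $N$. Also by (a), $W$ is countably complete. By Fact \ref{kunen}(3), $\{\kappa_n\mid n<\omega\}$ belongs to $M_\theta\subseteq M_\omega$ for large regular $\theta$. This is impossible, because $\kappa_\omega$ is regular in $M_\omega$.

Now suppose $T$ has arbitrarily large models. By the claim there are only set many possible pairs $(\kappa',W)$. So for one such pair, $L_\gamma[W]\models T$ for a proper class of $\gamma$. Then $W$ is a normal measure in $L[W]$, and $L[W]=M_\xi$ for some $\xi$ by Fact \ref{kunen}(2).

The embedding $i_\xi$ fixes $\chi$ and $p$. So in $L[W]$, the least limit $\beta>\chi$ with $V_\beta\models\varphi(p,\chi)$ is $i_\xi(\alpha)$. For all large $\gamma$, the set $L_\gamma[W]$ contains $V_{i_\xi(\alpha)}^{L[W]}$ and the ordinal $\bigl(|V_{i_\xi(\alpha)}\cup W|^+\bigr)^{L[W]}$. Such an $L_\gamma[W]$ violates (c), a contradiction.
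\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
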